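\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\mm}{\mathtt m}
\newcommand{\lo}{\mathtt l}
\newcommand{\eps}{\epsilon}
\newcommand{\DD}{\mathcal D}
\newcommand{\Nt}{\widetilde N}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{\bf Necessary and Sufficient Conditions for Convergence to Rough Volatility Models driven by Poisson Random Measures}
\author{Claude}
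\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the market model of Horst, Xu and Zhang, in which self-exciting market orders and limit orders with random life-lengths generate rough volatility with spikes. Their scaling limit requires a Pareto kernel, a matching Pareto life-length law, a tail index $\alpha\in(1/2,1)$ and subcritical dynamics. We allow arbitrary kernels and life-length laws with regularly varying tails, every $\alpha\in(0,1)$ and all three criticality regimes. In this generality we give a necessary and sufficient condition for the convergence of the rescaled volatility in the Skorokhod space. For $\alpha>1/2$ it holds for every directly Riemann integrable kernel. It fails for some smooth kernels with a Pareto tail, although the finite-dimensional distributions always converge. The integrated volatility converges for every $\alpha$. For $\alpha\le1/2$ its limit is singular unless the Brownian term vanishes, and we find exactly how small the impact of market orders must be for the volatility itself to converge.

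\medskip
\noindent\textbf{\textit{MSC2020 subject classifications.}} Primary 60F17, 60G55; secondary 60G22, 60H20.
\end{abstract}

\section{Introduction}

We determine when the volatility of an order-driven market with heavy-tailed self-excitation converges, as a process, to a rough volatility model. The market was introduced by Horst, Xu and Zhang \cite{HXZ24}. Market orders excite the future order flow through a Hawkes kernel, while each limit order raises it by a fixed amount for a random length of time. For one explicit family of kernels and life-length laws, they proved convergence to a rough Heston model with an additional Poisson term. We assume only regular variation of the tails, with any index in $(0,1)$, and give a necessary and sufficient condition for this convergence.

\subsection{Hawkes processes and rough volatility}

\subsubsection{Integrated volatility}

Jaisson and Rosenbaum \cite{JR16} derived the integral of a rough square-root process from nearly unstable Hawkes processes whose kernel has tail index $\alpha\in(1/2,1)$. El Euch et al.\ \cite{EFR18} obtained the rough Heston model in this way. Jusselin and Rosenbaum \cite{JuR20} included $\alpha\le1/2$, where the limit is not continuously differentiable; see also Abi Jaber \cite{AJ21}. The supercritical case is treated in \cite{XZ25}, and very general kernels in \cite{SX25,Xu24b}. These results concern integrated intensities. They do not imply convergence of the intensity, and so say nothing about functionals such as its running maximum.

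\subsubsection{Spot volatility}

Convergence of the intensity in the Skorokhod space was proved by Horst, Xu and Zhang \cite{HXZ23} for the Pareto kernel with $\alpha\in(1/2,1)$. Their proof needs pointwise bounds on the resolvent and its derivative, which come from complete monotonicity. In \cite{HXZ24} they added limit orders, with
\begin{equation}\label{pareto}
\phi(t)=\alpha(1+t)^{-\alpha-1},\qquad \nu(dy)=(1+\alpha)(1+y)^{-\alpha-2}\,dy,\qquad \tfrac12<\alpha<1,
\end{equation}
as kernel and life-length law. With this choice both order types have the same mean impact profile. The recent microstructure models of Gnabeyeu et al.\ \cite{GPR26} and Wang et al.\ \cite{WWZ26} also use Pareto kernels.

Without market orders the volatility is essentially a binary Crump--Mode--Jagers process, or the local time of a compound Poisson process. There, Lambert and Simatos \cite{LS15} proved finite-dimensional convergence in general, but tightness only for Pareto life-lengths. Xu \cite{Xu24a} described the limit by a stochastic Volterra equation.

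\subsection{Our contributions}

\subsubsection{Main results}

Theorem \ref{main} states that the rescaled volatility converges if and only if two conditions hold. The first is an explicit bound on the impact of a single market order. The second requires that old orders contribute uniformly little to a Poisson shot noise with kernel $\phi$. Nothing is required of $\nu$ beyond its tail behavior. The theorem and its companions have the following consequences.
\begin{itemize}
\item If $\alpha>1/2$, the volatility converges for all directly Riemann integrable kernels, in particular for all monotone ones. This contains the scaling limit of \cite{HXZ24}.
\item Tail conditions alone give convergence of the integrated volatility, and for $\alpha>1/2$ of the finite-dimensional distributions. They do not give tightness, even for smooth kernels with $\phi(t)=O(1/t)$.
\item Without market orders, the volatility converges for every $\alpha\in(0,1)$.
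\item If $\alpha\le1/2$ and market orders are scaled as in \cite{HXZ24}, with a non-zero Brownian term, the limiting integrated volatility is singular. For monotone kernels with power tails, convergence is restored exactly when the impact of a market order is $o(n^{2\alpha-1}/\log n)$ if $\alpha<1/2$, and $o(1/\log^2n)$ if $\alpha=1/2$.
\end{itemize}

\subsubsection{Mathematical contributions}

The first difficulty is that pointwise resolvent bounds are not available. We write the mean kernel as a smooth function plus a remainder of small mass, as in Stone's decomposition of the renewal measure \cite{Stone}. This splits the volatility into a smoothed process and a term that is controlled by the direct impact of orders. The smoothed process is handled by Plancherel's theorem and chaining. The resulting entropy sum is of the kind known from random Fourier series \cite{MP81}.

The second difficulty is necessity. If the entropy sum is not small, we add market orders near a random time so as to create a narrow spike. A second moment computation, borrowed from the theory of signal detection \cite{IS03}, shows that this barely changes the law of the market. Hence such spikes were already present.

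The third difficulty is that the limit need not have a spot volatility. We therefore identify it through an integrated equation. Uniqueness rests on exponential-affine duality, as in \cite{ALP19,HXZ24,Xu24a}. Small test functions suffice, so we need no global theory of the path-dependent Riccati equation.

Section \ref{s:model} presents the model and the results. Section \ref{s:tight} proves $C$-tightness and Section \ref{s:acc} identifies the accumulation points. Section \ref{s:reg} studies their regularity and Section \ref{s:uni} their uniqueness. Necessity is proved in Section \ref{s:nec}.

\medskip
{\sl Notation.} Functions on $\R_+$ are extended by zero to negative times. We write $f*g$ for convolution, $\hat f$ for the Laplace transform, and
\[
\Delta_hf(t):=f(t+h)-f(t),\qquad f_{(n)}(t):=nf(nt),\qquad \|f\|_T:=\sup_{t\le T}|f(t)|.
\]
The spaces $\mathbf C$ and $\mathbf D$ of continuous and c\`adl\`ag functions on $\R_+$ carry the locally uniform and the Skorokhod topology. Positive constants $c,C$ may depend on the horizon $T$, but not on $n$. All estimates are meant for large $n$.

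\section{The model}\label{s:model}

\subsection{The benchmark model}

Let $\phi$ be a c\`adl\`ag probability density on $\R_+$, and let $\nu$ be a probability law on $(0,\infty)$ with finite mean $\bar y$. The volatility in the $n$-th market is
\begin{equation}\label{model}
V_n(t)=\mu_n+\Lambda_n(t)+\int_0^t\zeta_n^\mm\phi(t-s)\,N_n^\mm(ds)+\int_0^t\!\!\int_0^\infty\zeta_n^\lo\one_{\{y>t-s\}}\,N_n^\lo(ds,dy).
\end{equation}
All parameters are non-negative. Market orders $N_n^\mm$ and limit orders $N_n^\lo$ have intensities
\[
\lambda_n^\mm V_n(s-)\,ds\qquad\text{and}\qquad \lambda_n^\lo\,\bar y^{-1}V_n(s-)\,ds\,\nu(dy).
\]
They are obtained from two independent Poisson random measures with an extra coordinate $z>0$, by keeping the atoms with $z\le V_n(s-)$. The function $\Lambda_n$ is specified below. Since $\phi$ is locally bounded, $V_n$ is c\`adl\`ag and has locally bounded mean. For $i\in\{\mm,\lo\}$ we put
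\[
\phi^\mm:=\phi,\quad \phi^\lo(t):=\frac{\nu(t,\infty)}{\bar y},\quad \bar\Phi^i(t):=\int_t^\infty\phi^i(s)\,ds,\quad \beta_n^i:=\zeta_n^i\lambda_n^i,\quad \beta_n:=\beta_n^\mm+\beta_n^\lo .
\]

\subsection{Scaling limit of the volatility process}

Fix $\alpha\in(0,1)$ and a continuous function $\eps:[1,\infty)\to(0,\infty)$ that is regularly varying with index $-\alpha$. Let $\theta(t):=1/(t\eps(t)^2)$, $\eps_n:=\eps(n)$ and $\theta_n:=\theta(n)$. We study
\[
V^{(n)}(t):=\frac{V_n(nt)}{\theta_n}\qquad\text{and}\qquad X^{(n)}(t):=\int_0^tV^{(n)}(s)\,ds.
\]
The following condition is in force throughout.

\begin{condition}\label{cond}
The limits below exist and are finite.
\begin{enumerate}
\item[(1)] $\bar\Phi^i(t)/\eps(t)\to c^i\ge0$ as $t\to\infty$, for $i\in\{\mm,\lo\}$.
\item[(2)] $\zeta_n^\mm\to\zeta_*^\mm$, $\beta_n^\mm\to\beta_*^\mm$, $n\eps_n\zeta_n^\lo\to\zeta_*^\lo$ and $\lambda_n^\lo/(n\eps_n)\to\lambda_*^\lo$. With $\beta_*^\lo:=\zeta_*^\lo\lambda_*^\lo$ we have $c_*:=\beta_*^\mm c^\mm+\beta_*^\lo c^\lo>0$.
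\item[(3)] $\Lambda_n=V_{0,n}(\beta_n^\mm\bar\Phi^\mm+\beta_n^\lo\bar\Phi^\lo)/\beta_n$, and $V_{0,n}/\theta_n\to v$, $n\eps_n\mu_n\to a$, $(1-\beta_n)/\eps_n\to b\in\R$.
\end{enumerate}
\end{condition}

One of the two tails may thus be light. To describe the limit, let $E_{\alpha,\alpha}$ be the Mittag-Leffler function and set $c_\alpha:=c_*\Gamma(1-\alpha)$,
\begin{gather*}
w(t):=\frac{t^{\alpha-1}}{c_\alpha}E_{\alpha,\alpha}\Big(-\frac{bt^\alpha}{c_\alpha}\Big),\qquad W(t):=\int_0^tw(s)\,ds,\qquad I(t):=v+(a-bv)W(t),\\
\sigma^2:=\zeta_*^\mm\beta_*^\mm,\qquad \Pi(dy):=\lambda_*^\lo c^\lo\alpha(1+\alpha)y^{-\alpha-2}\,dy,\qquad f^{[y]}(t):=\zeta_*^\lo\int_{t-y}^tf(r)\,dr .
\end{gather*}
Then $w\ge0$, $\hat w(z)=1/(b+c_\alpha z^\alpha)$ for large $z$, and $w(t)\sim t^{\alpha-1}/(c_\alpha\Gamma(\alpha))$ as $t\to0$. We speak of the \emph{regular case} if $\alpha>1/2$ or $\sigma=0$.

\begin{definition}
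(1) In the regular case, a weak solution of the \emph{spot equation} is a continuous adapted process $V\ge0$ on some filtered probability space such that, for each $t$, almost surely
\begin{equation}\label{spot}
V(t)=I(t)+\int_0^t\sigma w(t-s)\sqrt{V(s)}\,dB(s)+\int_0^t\!\!\int_0^\infty\!\!\int_0^{V(s)}w^{[y]}(t-s)\,\Nt_0(ds,dy,dz).
\end{equation}
Here $B$ is a Brownian motion and $\Nt_0$ is a compensated Poisson random measure with intensity $ds\,\Pi(dy)\,dz$.

(2) A weak solution of the \emph{integrated equation} is a continuous non-decreasing adapted process $X$ such that, for each $t$, almost surely
\begin{equation}\label{integ}
X(t)=\int_0^tI(s)\,ds+\int_0^tW(t-s)\,dM(s)+\int_0^t\!\!\int_0^\infty W^{[y]}(t-s)\,\Nt(ds,dy).
\end{equation}
Here $M$ is a continuous local martingale with $\langle M\rangle=\sigma^2X$, and $\Nt$ is a marked point process $N$ minus its compensator, which is $X(ds)\Pi(dy)$.
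\end{definition}

The setting of \cite{HXZ24} is the case \eqref{pareto} with $\eps(t)=t^{-\alpha}$, $b>0$ and $\lambda_n^\mm$ convergent. There $\theta_n=n^{2\alpha-1}$, the function $bw$ is the Mittag-Leffler density, and \eqref{spot} is the limit equation of that paper.

Our criterion involves the rescaled impact $d_n:=\zeta_n^\mm/\theta_n$ of a market order. Let $h_j:=2^{-2^j}$ and
\[
\Theta(x):=\sum_{j\ge0:\ 2^j\le x}\theta(2^j),\qquad \DD_n(k):=\sum_{j\ge k}2^{j/2}\sqrt{d_n\Theta(nh_j)} .
\]
Further, let $\mathcal P_n$ be a Poisson process on $\R_+$ with rate $\lambda_n^\mm\theta_n$, let $\phi^A:=\phi\one_{[A,\infty)}$, and put
\[
S_n(A,T):=d_n\sup_{t\le nT}\sum_{\tau\in\mathcal P_n}\phi^A(t-\tau).
\]
The two conditions are
\begin{align}
&\lim_{k\to\infty}\limsup_{n\to\infty}\DD_n(k)=0,\tag{C1}\label{C1}\\
&\lim_{A\to\infty}\limsup_{n\to\infty}\PP\big(S_n(A,T)>\eta\big)=0\quad\text{for all }T,\eta>0.\tag{C2}\label{C2}
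\end{align}

\begin{theorem}\label{main}
\begin{enumerate}
\item[(1)] If \eqref{C1} and \eqref{C2} hold, then we are in the regular case, and $V^{(n)}$ converges in law in $\mathbf D$ to the unique weak solution $V_*$ of \eqref{spot}.
\item[(2)] Conversely, let $\beta_*^\mm>0$ and $v+a>0$. If $\{V^{(n)}\}_{n\ge1}$ is tight in $\mathbf D$, then \eqref{C1} and \eqref{C2} hold.
\end{enumerate}
\end{theorem}

The assumptions in (2) say that market orders carry a positive share of the excitation and that the limit is not zero. The next result makes the criterion concrete. We call $\phi$ \emph{directly Riemann integrable} if $\sum_{j\ge0}\sup_{[j,j+1)}\phi<\infty$. This holds if $\phi$ is monotone, or if $\phi(t)=O(t^{-1-\delta})$ for some $\delta>0$.

\begin{proposition}\label{explicit}
\begin{enumerate}
\item[(1)] If $\alpha>1/2$, then \eqref{C1} holds. If $\alpha<1/2$, it is equivalent to $d_n\log n\to0$. If $\eps(t)=t^{-1/2}$, it is equivalent to $\zeta_n^\mm\log^2n\to0$. It fails whenever $\alpha\le1/2$ and $\sigma>0$.
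\item[(2)] If \eqref{C1} holds and $\phi$ is directly Riemann integrable, then \eqref{C2} holds.
\item[(3)] Let $\alpha>1/2$ and $\sigma>0$, and let the variation of $\phi$ on $[0,t]$ grow at most polynomially in $t$. Then \eqref{C2} holds if and only if $\phi(t)=o(\theta(t))$ as $t\to\infty$.
\item[(4)] Let $\eps(t)=t^{-\alpha}$, $\alpha>1/2$ and $\sigma>0$. There is a $C^\infty$ density $\phi$ with $\phi(t)=O(1/t)$ and $\bar\Phi^\mm(t)\sim t^{-\alpha}$ for which \eqref{C2} fails.
\end{enumerate}
\end{proposition}

\begin{corollary}
We have $V^{(n)}\to V_*$ in law in $\mathbf D$ if $\alpha>1/2$ and $\phi$ is directly Riemann integrable. The same holds for every $\alpha\in(0,1)$ if $\zeta_n^\mm\equiv0$. If $\sigma>0$ and $v+a>0$, then $V^{(n)}$ converges in law in $\mathbf D$ if and only if $\alpha>1/2$ and \eqref{C2} holds.
\end{corollary}

The last theorem describes what remains true under Condition \ref{cond} alone.

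\begin{theorem}\label{weak}
\begin{enumerate}
\item[(1)] Equation \eqref{integ} has a weak solution $X_*$, which is unique in law, and $X^{(n)}\to X_*$ in law in $\mathbf C$.
\item[(2)] In the regular case \eqref{spot} has a weak solution $V_*$, which is unique in law, and $X_*$ has the law of $\int_0^\cdot V_*(s)\,ds$. If $\alpha>1/2$, the finite-dimensional distributions of $V^{(n)}$ converge to those of $V_*$.
\item[(3)] If $\alpha\le1/2$ and $\sigma>0$, then $X_*(dt)$ is almost surely singular with respect to Lebesgue measure, and $\E\int_0^T(V^{(n)}(t)\wedge1)\,dt\to0$ for every $T$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (3) strengthens the non-differentiability result of \cite{JuR20}. For $\alpha=1/2$ and no limit orders, it is the analogue of the singularity of super-Brownian local time at a point catalyst \cite{DFLM95}. We do not treat $\alpha=1$, nor kernels and life-length laws that depend on $n$.
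\end{remark}

\section{$C$-tightness}\label{s:tight}

We first merge the two order types. Let $\mathbb U:=\{\mm\}\cup(0,\infty)$. Let $m_n$ be the measure on $\mathbb U$ with mass $r_n:=\lambda_n^\mm\eps_n^{-2}$ at $\mm$, whose restriction $\nu_n$ to $(0,\infty)$ is given by $\nu_n(y,\infty)=\lambda_n^\lo\eps_n^{-2}\phi^\lo(ny)$. We divide times and life-lengths by $n$, and the coordinate $z$ by $\theta_n$. The orders then form a point process $N_n(ds,du)$ with compensator $V^{(n)}(s-)\,ds\,m_n(du)$. With $\bar\zeta_n:=n\eps_n\zeta_n^\lo$, their impacts are
\[
\varphi_n(t,\mm):=d_n\phi(nt)=\zeta_n^\mm\eps_n^2\phi_{(n)}(t),\qquad \varphi_n(t,y):=\bar\zeta_n\eps_n\one_{\{0\le t<y\}}.
\]
The mean kernel is $k_n:=\int\varphi_n(\cdot,u)\,m_n(du)=\beta_n^\mm\phi^\mm_{(n)}+\beta_n^\lo\phi^\lo_{(n)}$. We note that $r_nd_n=n\beta_n^\mm$, and write
\[
F\star\Nt_n(t):=\int_0^t\!\!\int_{\mathbb U}F(t-s,u)\,\Nt_n(ds,du),\qquad \Xi_n:=\varphi_n\star\Nt_n .
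\]
With $a_n:=n\eps_n\mu_n$, $v_n:=V_{0,n}/(\theta_n\beta_n)$ and $b_n:=(1-\beta_n)/\eps_n$, equation \eqref{model} becomes
\[
V^{(n)}=a_n\eps_n+v_n(\beta_n-1*k_n)+k_n*V^{(n)}+\Xi_n .
\]
Let $U_n:=\sum_{j\ge0}k_n^{*j}$ be the renewal measure, including its atom at zero, and $W_n(t):=\eps_nU_n[0,t]$. Since $U_n*(1-1*k_n)=1$, we obtain
\begin{equation}\label{rep}
V^{(n)}=I_n+J_n,\qquad I_n:=v_n+(a_n-b_nv_n)W_n,\qquad J_n:=U_n*\Xi_n=\Xi_n+k_n*J_n .
\end{equation}
In particular $\E V^{(n)}(t)=I_n(t)$.

The function $k_*:=\beta_*^\mm\phi^\mm+\beta_*^\lo\phi^\lo$ is a probability density. Fix a probability density $\chi\in C_c^\infty(0,\infty)$ with $\|k_*-\chi\|_{L^1}<1/2$. Then $\rho_n:=k_n-\chi_{(n)}$ satisfies $\|\rho_n\|_{L^1}\le1/2$. We define the smoothed process
\[
Z_n:=\chi_{(n)}*J_n=G_n\star\Nt_n,\qquad G_n(\cdot,u):=\chi_{(n)}*U_n*\varphi_n(\cdot,u)\ge0 .
\]
The second expression follows from Fubini's theorem, applied pathwise. By \eqref{rep},
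\begin{equation}\label{stone}
J_n-Z_n=\Xi_n+\rho_n*Z_n+\rho_n*(J_n-Z_n),\quad\text{so}\quad \|J_n-Z_n\|_T\le2\|\Xi_n\|_T+2\|\rho_n*Z_n\|_T .
\end{equation}
We shall see that \eqref{C1} controls $Z_n$, and that \eqref{C2} then controls $\Xi_n$.

\subsection{A priori estimates}

For $x\ge1$ let $q_n(x):=\eps((n/x)\vee1)/\eps_n$. Potter's bounds and Karamata's theorem \cite[Section 1.5]{BGT} give
\begin{equation}\label{potter}
c(x\wedge n)^{\alpha/2}\le q_n(x)\le Cx^{(1+\alpha)/2},\qquad \int_0^r\bar\Phi^i(t)\,dt\le Cr\,\eps(r\vee1),\quad r>0.
\end{equation}

\begin{lemma}\label{apriori}
\begin{enumerate}
\item[(1)] There is $\kappa\ge1$ such that $|\eps_n\hat U_n(z)|\le C/q_n(|z|)$ whenever $\operatorname{Re}z\ge\kappa$.
\item[(2)] $W_n\to W$ and $I_n\to I$ locally uniformly.
\item[(3)] $U_n[0,x]\ge c/\eps(nx)$ for $1/n\le x\le1$.
\item[(4)] $\nu_n(y,\infty)\to\Pi(y,\infty)$ for $y>0$, and $\int(xy\wedge1)^2\nu_n(dy)\le Cxq_n(x)$ for $x\ge1$.
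\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\operatorname{Re}s\ge0$ let $D(s):=\int\operatorname{Re}(1-e^{-st})k_*(t)\,dt$. The function $\operatorname{Re}(1-e^{-st})$ is non-negative, and bounded away from zero when $1/2\le|s|t\le1$. The tail of $k_*$ is asymptotic to $c_*\eps$. Hence, for small $|s|$,
\[
D(s)\ge c\int_{1/(2|s|)}^{1/|s|}k_*(t)\,dt\ge c\,\eps(1/|s|).
\]
Away from zero $D$ is continuous and positive. It tends to $1$ as $|s|\to\infty$, by the Riemann--Lebesgue lemma. So $D(s)\ge c\,\eps(|s|^{-1}\vee1)$ for all $s\neq0$. Since $\beta_n^i\ge\beta_*^i/2$,
\[
\operatorname{Re}\big(1-\hat k_n(z)\big)\ge1-\beta_n+\tfrac12D(z/n)\ge\eps_n\big(cq_n(|z|)-|b_n|\big).
\]
By \eqref{potter} this is at least $c\eps_nq_n(|z|)/2$ for $\operatorname{Re}z\ge\kappa$, if $\kappa$ is large. In particular $\hat k_n(\kappa)<1$, so that $\hat U_n=1/(1-\hat k_n)$ on this half-plane.

(2) For real $z\ge\kappa$, Karamata's Abelian theorem \cite[Section 1.7]{BGT} gives $(1-\hat k_n(z))/\eps_n\to b+c_\alpha z^\alpha$. Thus $\eps_n\hat U_n(z)\to\hat w(z)$, and $W_n\to W$ pointwise by the continuity theorem for Laplace transforms. The convergence is locally uniform because $W_n$ is monotone and $W$ is continuous.

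(3) Integrating $U_n*(1-1*k_n)=1$ over $[0,x]$ and using \eqref{potter},
\[
x\le U_n[0,x]\int_0^x\Big(|1-\beta_n|+\int_s^\infty k_n(r)\,dr\Big)ds\le CU_n[0,x]\,x\,\eps(nx).
\]

(4) The monotone density theorem \cite[Section 1.7]{BGT} gives $t\phi^\lo(t)/\eps(t)\to\alpha c^\lo$, which is the first claim. For the second we use $\lambda_n^\lo\le Cn\eps_n$ and \eqref{potter}:
\[
\int(xy\wedge1)^2\nu_n(dy)=\frac{2x^2\lambda_n^\lo}{n^2\eps_n^2}\int_0^{n/x}t\phi^\lo(t)\,dt\le\frac{Cx^2}{n\eps_n}\int_0^{n/x}\bar\Phi^\lo(t)\,dt\le Cxq_n(x).\qedhere
\]
\end{proof}

\begin{lemma}\label{kernel}
For $t\le T$, $y>0$ and $0<h\le1$ we have $G_n(t,\mm)\le Cd_n$, $|\Delta_hG_n(t,y)|\le Ch^{\alpha/2}$ and
\[
\int_{-\infty}^T\int_{\mathbb U}|\Delta_hG_n(s,u)|^2\,m_n(du)\,ds\le C\big(d_n\Theta(nh\vee1)+h^{\alpha/2}\big).
\]
\end{lemma}

\begin{proof}
We use Fourier inversion and Plancherel's theorem on the line $z=\kappa+i\xi$. There $|z|$ is comparable to $x:=\kappa+|\xi|$. The operator $\Delta_h$ multiplies transforms by $e^{zh}-1$, and $|e^{zh}-1|\le C(xh\wedge1)$. Moreover $|\hat\chi(z/n)|\le Ce_n(x)$, where $e_n(x):=1\wedge(n/x)^2$.

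For limit orders $|\hat\varphi_n(z,y)|\le C\eps_n(xy\wedge1)/x$. By Lemma \ref{apriori}(1),(4) and \eqref{potter},
\[
\sup_y|\hat G_n(z,y)|+\int|\hat G_n(z,y)|^2\nu_n(dy)\le\frac{Ce_n(x)}{xq_n(x)}\le Cx^{-1-\alpha/2}.
\]
Since $\int_1^\infty(xh\wedge1)x^{-1-\alpha/2}dx\le Ch^{\alpha/2}$, both bounds for limit orders follow.

For market orders $|\hat G_n(z,\mm)|\le C\zeta_n^\mm\eps_ne_n(x)/q_n(x)$, and so $r_n|\hat G_n(z,\mm)|^2\le C\zeta_n^\mm e_n(x)/q_n(x)^2$. The integral of either bound over $x>n$ is at most $Cd_n$. On $x\le n$ we substitute $x=n/r$:
\[
\int_1^n\frac{\zeta_n^\mm\eps_n}{q_n(x)}\,dx\le d_n\int_1^\infty\frac{dr}{r^2\eps(r)},\qquad
\int_1^n(xh\wedge1)^2\frac{\zeta_n^\mm}{q_n(x)^2}\,dx\le d_n\int_1^\infty\Big(\frac{nh}r\wedge1\Big)^2\theta(r)\frac{dr}r .
\]
The first integral on the right is finite because $\alpha<1$. The second is at most $C\Theta(nh\vee1)$ by Karamata's theorem, because $\theta$ has index $2\alpha-1<2$.
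\end{proof}

Let $K\ge1$ be an integer. We call a point process $N$ on $(0,\infty)\times\mathbb U$ \emph{$K$-bounded} if its compensator is $\xi(s)\,ds\,m_n(du)$ with $\xi\le K$. Let $F$ be deterministic with $|F|\le d$ and $\iint F^2\,dm_n\,ds\le\varrho^2$. Bernstein's inequality for martingales with bounded jumps (see \cite{vdG95}) states that
\begin{equation}\label{bern}
\PP\Big(\Big|\int F\,d\Nt\Big|>x\Big)\le2\exp\Big(-\frac{x^2}{2K\varrho^2+2dx}\Big).
\end{equation}
For $L$ such functions, a union bound and integration over $x$ give
\begin{equation}\label{maxi}
\E\max_{i\le L}\Big|\int F_i\,d\Nt\Big|\le C\big(\varrho\sqrt{K\log(2L)}+d\log(2L)\big).
\end{equation}

Let $\tau_n^K:=\inf\{t:V^{(n)}(t)>K\}$. The restriction $N_n^K$ of $N_n$ to $s\le\tau_n^K$ is $K$-bounded. We define $\Xi_n^K$, $J_n^K$ and $Z_n^K$ with $\Nt_n^K$ in place of $\Nt_n$. They satisfy \eqref{stone}, and they agree with $\Xi_n$, $J_n$ and $Z_n$ on $[0,\tau_n^K]$.

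\subsection{$C$-tightness of the smoothed process}

The last non-zero term of $\DD_n(k)$ shows that
\begin{equation}\label{last}
\DD_n(k)\ge c\sqrt{d_n\log n}\qquad\text{for }n\ge1/h_k .
\end{equation}
Hence \eqref{C1} implies $d_n\log n\to0$.

\begin{proposition}\label{smooth}
Under \eqref{C1} the sequence $\{Z_n^K\}_{n\ge1}$ is tight in $\mathbf C$, and $\limsup_n\E\|Z_n^K\|_T\le C\sqrt K$ with $C$ independent of $K$.
\end{proposition}

\begin{proof}
Let $\pi_jt:=h_j\lfloor t/h_j\rfloor$. Let $j_n$ be the least $j$ with $h_j\le n^{-4}$, so that $2^{j_n}\le C\log n$. We have $\E|\Xi_n^K(t)|\le2K\beta_n$, $U_n[0,T]\le C/\eps_n\le Cn$ and $|\chi_{(n)}'|\le Cn^2$. So the Lipschitz constant of $Z_n^K$ on $[0,T]$ has mean at most $CKn^3$, and
\[
\E\sup_{t\le T}|Z_n^K(t)-Z_n^K(\pi_{j_n}t)|\le CK/n .
\]
There are at most $T/h_{j+1}+1$ pairs $(\pi_{j+1}t,\pi_jt)$ with $t\le T$. The two points of a pair are at most $h_j$ apart. By \eqref{maxi} and Lemma \ref{kernel},
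\[
\E\sup_{t\le T}|Z_n^K(\pi_{j+1}t)-Z_n^K(\pi_jt)|\le C\sqrt K\,2^{j/2}\big(d_n\Theta(nh_j)+d_n+h_j^{\alpha/2}\big)^{1/2}+C2^j\big(d_n+h_j^{\alpha/2}\big).
\]
We sum over $k\le j<j_n$ and use $d_n\log n\to0$:
\[
\limsup_n\E\sup_{t\le T}|Z_n^K(t)-Z_n^K(\pi_kt)|\le C\sqrt K\Big(\limsup_n\DD_n(k)+\sum_{j\ge k}2^jh_j^{\alpha/4}\Big).
\]
The right-hand side vanishes as $k\to\infty$. As $Z_n^K$ is continuous and starts at zero, tightness follows. The moment bound follows by fixing one $k$ for which the right-hand side is finite.
\end{proof}

\subsection{$C$-tightness of the volatility process}

\begin{lemma}\label{bracket}
For each $n$ let $N$ be $K$-bounded, and let $F_n(t,u)\in[0,\delta_n]$ be c\`adl\`ag in $t$. Let $\operatorname{TV}_n(u)$ be the variation of $F_n(\cdot,u)$ on $(-\infty,T]$. Assume that $\delta_n\log n\to0$ and that, for some $r$,
\[
\int_0^T\!\!\int F_n(t,u)\,m_n(du)\,dt\le C,\qquad \int\operatorname{TV}_n(u)\,m_n(du)\le n^r .
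\]
Then $\|F_n\star\Nt\|_T\to0$ in probability.
\end{lemma}

\begin{proof}
Divide $[0,T]$ into $O(n^{r+1})$ intervals of length at most $n^{-r-1}$. For one such interval, let $F^+(s,u)$ and $F^-(s,u)$ be the supremum and infimum of $F_n(t-s,u)$ over $t$ in the interval. By Fubini's theorem $\iint(F^+-F^-)\,dm_n\,ds\le1/n$. Since $N$ is a positive measure, on that interval
\[
\int F^-d\Nt-K/n\le F_n\star\Nt(t)\le\int F^+d\Nt+K/n .
\]
Now \eqref{bern} applies to $F^\pm$ with $d=\delta_n$ and $\varrho^2=C\delta_n$. For fixed $x$ it gives the bound $2e^{-c/\delta_n}$, which decays faster than any power of $n$.
\end{proof}

For a $K$-bounded process $N$ and a function $\psi\ge0$, put $P_n[\psi](t):=d_n\int_0^t\psi(n(t-s))\,N(ds,\{\mm\})$. Let $\widetilde P_n[\psi]$ be the same integral with respect to $\Nt$. Since $r_nd_n=n\beta_n^\mm\le2n$,
\begin{equation}\label{comp}
0\le P_n[\psi]-\widetilde P_n[\psi]\le2K\|\psi\|_{L^1}.
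\end{equation}

\begin{lemma}\label{near}
Assume that $d_n\log n\to0$.
\begin{enumerate}
\item[(1)] If $\psi\ge0$ is c\`adl\`ag, integrable and of finite total variation, then $\|\widetilde P_n[\psi]\|_T\to0$ in probability.
\item[(2)] For $N=N_n^K$ and every $A>0$, we have $\|\Xi_n^K-\widetilde P_n[\phi^A]\|_T\to0$ in probability.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Lemma \ref{bracket} with $\delta_n=Cd_n$ and $r=2$. That lemma also applies to the limit order part of $\Xi_n^K$, with $\delta_n=C\eps_n$, because $\eps_n\nu_n(0,\infty)\le Cn$. It remains to treat $\psi:=\phi\one_{[0,A)}$. Being c\`adl\`ag, it lies between step functions $0\le\psi^-\le\psi^+$ for which $\eta:=\|\psi^+-\psi^-\|_{L^1}$ is as small as we wish. By \eqref{comp},
\[
\widetilde P_n[\psi^-]-2K\eta\le\widetilde P_n[\psi]\le\widetilde P_n[\psi^+]+2K\eta,
\]
and (1) applies to $\psi^\pm$.
\end{proof}

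\begin{proposition}\label{tight}
Under \eqref{C1} and \eqref{C2} the sequence $\{V^{(n)}\}_{n\ge1}$ is $C$-tight.
\end{proposition}

\begin{proof}
The market orders in $N_n^K$ are among the atoms of the driving Poisson measure with $z\le K$. So $\|P_n[\phi^A]\|_T$ is at most a sum of $K$ copies of $S_n(A,T)$. By \eqref{C2}, \eqref{comp} and Lemma \ref{near}(2), $\|\Xi_n^K\|_T\to0$ in probability. Next,
\begin{equation}\label{approxid}
\rho_n*Z_n^K(t)=\int_0^\infty\rho_n(s)\big(Z_n^K(t-s)-Z_n^K(t)\big)ds+(\beta_n-1)Z_n^K(t),
\end{equation}
and $\int_h^\infty|\rho_n|\to0$ for each $h>0$. Hence $\|\rho_n*Z_n^K\|_T\to0$ in probability by Proposition \ref{smooth}. Now \eqref{stone} shows that $\|J_n^K-Z_n^K\|_T\to0$ in probability. Thus $I_n+J_n^K$ is $C$-tight.

On $\{\tau_n^K\le T\}$ we have $\|I_n+J_n^K\|_T\ge V^{(n)}(\tau_n^K)\ge K$. By Markov's inequality and Proposition \ref{smooth},
\[
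\limsup_n\PP(\tau_n^K\le T)\le C/\sqrt K .
\]
Outside this event $V^{(n)}=I_n+J_n^K$ on $[0,T]$. We conclude by letting $K\to\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{explicit}}

(1) If $\alpha>1/2$, then $\Theta\le C\theta$ on $[1,\infty)$. Potter's bounds give $d_n\Theta(nh)\le Ch^{\alpha-1/2}$ for $h\le1$, and \eqref{C1} follows. If $\alpha<1/2$, then $\Theta$ is bounded. So $\DD_n(k)\le C\sqrt{d_n\log n}$, which matches \eqref{last}. If $\eps(t)=t^{-1/2}$, then $\Theta(x)=\lfloor\log_2x\rfloor+1$ for $x\ge1$, so $\DD_n(k)\le C\sqrt{\zeta_n^\mm}\log n$. The term with $\frac14\log_2n<2^j\le\frac12\log_2n$ gives a matching lower bound. Finally, $\Theta(x)/\theta(x)\to\infty$ if $\alpha\le1/2$. If also $\sigma>0$, then $d_n\Theta(nh_k)\to\infty$ for every $k$.

\medskip
For the other parts we take for $N$ a Poisson measure with intensity $ds\,m_n(du)$. Then $\|P_n[\phi^A]\|_T$ has the law of $S_n(A,T)$.

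\medskip
(2) For integers $A$ we have $\phi^A\le\psi_A:=\sum_{j\ge A}(\sup_{[j,j+1)}\phi)\one_{[j,j+1)}$. This function has finite total variation, and $\|\psi_A\|_{L^1}\to0$. Apply Lemma \ref{near}(1) and \eqref{comp}.

\medskip
(3) Here $d_n\theta_n\to\zeta_*^\mm>0$. If $\mathcal P_n$ has a point in $[0,n]$, then $d_n\sup_{[A,n]}\phi\le S_n(A,2)$. This event has probability tending to one, so \eqref{C2} implies $\phi=o(\theta)$.

Conversely, let $\phi=o(\theta)$. Then $d_n\sup_{[0,\sqrt n]}\phi$ decays polynomially. By Lemma \ref{bracket} and \eqref{comp}, $\|P_n[\phi\one_{[A,\sqrt n)}]\|_T$ exceeds $2\bar\Phi^\mm(A)+\eta$ with vanishing probability. For $\phi\one_{[\sqrt n,\infty)}$ we use the functions $F^+$ from the proof of that lemma. Each $\int F^+dN$ is a Poisson sum with mean at most $2\bar\Phi^\mm(\sqrt n)+1/n\le n^{-c}$. Its terms are at most $\delta_n:=d_n\sup_{[0,nT]}\phi\to0$. By Chernoff's bound it exceeds $\eta$ with probability at most $(en^{-c}/\eta)^{\eta/\delta_n}$. This decays faster than any power of $n$, and \eqref{C2} follows.

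\medskip
(4) Let $O\subset\R$ be open and dense with small Lebesgue measure $|O|$. Let $n=4^j$ with $j\ge1$. For each $x\in[0,n]^{n^2}$ the set $\bigcap_i(O+x_i)$ is open and dense. So there is $t\in(2n,3n)$ with $t-x_i\in O\cap(n,3n)$ for all $i$, and the same $t$ serves a compact neighborhood of $x$. By compactness there is a compact set $C_j\subset O\cap(n,3n)$ such that every $x$ admits $t<3n$ with all $t-x_i\in C_j$.

Choose a smooth $\omega_j$ with values in $[0,1/n]$, equal to $1/n$ on $C_j$ and supported in $O\cap(n,3n)$. Add $\sum_j\omega_j$ to the kernel in \eqref{pareto}. The added mass is at most $|O|$. If $|O|$ is small, we can remove the same mass by subtracting a smooth bump on $[0,1]$. The result is a smooth density with $\phi(t)=O(1/t)$ and $\bar\Phi^\mm(t)=(1+t)^{-\alpha}+O(1/t)$.

The number $L_n$ of points of $\mathcal P_n$ in $[0,n]$ is Poisson with mean $r_n$, which is of order $n^{2\alpha}$. So $L_n\le n^2$ with probability tending to one. On this event $S_n(A,3)\ge d_nL_n/n$ for $n=4^j\ge A$. Since $d_nL_n/n\to\beta_*^\mm>0$ in probability, \eqref{C2} fails. \qed

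\section{Accumulation points}\label{s:acc}

In this section only Condition \ref{cond} is used. Integrating \eqref{rep} gives
\begin{equation}\label{Xn}
X^{(n)}(t)=\int_0^tI_n(s)\,ds+H_n\star\Nt_n(t),\qquad H_n(\cdot,u):=\eps_n^{-1}\varphi_n(\cdot,u)*W_n .
\end{equation}

\begin{lemma}\label{Xtight}
The sequence $\{X^{(n)}\}_{n\ge1}$ is tight in $\mathbf C$, and $\E[X^{(n)}(T)^2]\le C$.
\end{lemma}

\begin{proof}
For $h\le1$ let $\omega_n(h):=\sup_{t\le T}\Delta_hW_n(t)$. Since $W_n$ is monotone, $\int_{-\infty}^T|\Delta_hW_n|^2\le Ch\omega_n(h)$. By Lemma \ref{apriori}(4),
\[
\int\|\eps_n^{-1}\varphi_n(\cdot,u)\|_{L^1[0,T+1]}^2\,m_n(du)\le\zeta_n^\mm\beta_n^\mm+C\int(y\wedge1)^2\nu_n(dy)\le C.
\]
Young's inequality, the It\^o isometry and $\E V^{(n)}\le C$ now give $\E|\Delta_hX^{(n)}(t)|^2\le Ch(h+\omega_n(h))$ for $t\le T$. This implies the moment bound, and also
\[
\E\max_{j\le T/h}|\Delta_hX^{(n)}(jh)|^2\le C(h+\omega_n(h)).
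\]
By Lemma \ref{apriori}(2), $\lim_{h\to0}\limsup_n\omega_n(h)=0$. As $X^{(n)}$ is non-decreasing, tightness follows.
\end{proof}

\begin{proposition}\label{ident}
Every accumulation point $X$ of $\{X^{(n)}\}_{n\ge1}$ is a weak solution of \eqref{integ}, and $\E X(t)=\int_0^tI(s)\,ds$.
\end{proposition}

\begin{proof}
The formula for the mean follows by uniform integrability.

{\it Step 1: The noise.} The martingale $M_n(t):=\zeta_n^\mm\eps_n\Nt_n((0,t]\times\{\mm\})$ has bracket $\zeta_n^\mm\beta_n^\mm X^{(n)}$, and its jumps vanish uniformly. It is therefore $C$-tight \cite[Theorem VI.4.13]{JS03}. By Lemma \ref{Xtight} and the Burkholder--Rosenthal inequality it is bounded in $L^4$. We regard the limit order part of $N_n$ as a point measure on $\R_+\times(0,\infty]$. Its mean measure is $I_n(s)\,ds\,\nu_n(dy)$, so it is tight in the vague topology. Along a subsequence the three objects converge jointly in law to some $(X,M,N)$.

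By Fatou's lemma the mean measure of $N$ is at most $I(s)\,ds\,\Pi(dy)$. So $N$ does not charge $\{y=\infty\}$ or the boundary of a given rectangle. For $y>0$, the process $N_n((0,\cdot]\times(y,\infty))$ is a standard Poisson process run with the clock $\nu_n(y,\infty)X^{(n)}$. These clocks are tight in $\mathbf C$, so jumps do not merge in the limit. Thus $N$ has at most one atom at each time.

Let $A$ be an interval bounded away from zero. The martingales $M_n$, $M_n^2-\zeta_n^\mm\beta_n^\mm X^{(n)}$ and $N_n((0,\cdot]\times A)-\nu_n(A)X^{(n)}$ are bounded in $L^2$ at each time. Hence their limits are martingales in the filtration generated by $(X,M,N)$. This shows that $\langle M\rangle=\sigma^2X$ and that $N$ has compensator $X(ds)\Pi(dy)$.

{\it Step 2: The equation.} Fix $t$. We have $H_n(\cdot,\mm)=\zeta_n^\mm\eps_n\,\phi_{(n)}*W_n$, and $\phi_{(n)}*W_n\to W$ uniformly on $[0,t]$. Also $|H_n(\cdot,y)-W^{[y]}|\le o(1)(y\wedge1)$ on $[0,t]$. By the It\^o isometry, $H_n\star\Nt_n(t)$ differs from
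\begin{equation}\label{twoint}
\int_0^tW(t-s)\,dM_n(s)+\int_0^t\!\!\int_0^\infty W^{[y]}(t-s)\,\Nt_n(ds,dy)
\end{equation}
by a term that vanishes in $L^2$.

Given $\eta\in(0,1)$, replace $W(t-s)$ by a step function at distance at most $\eta$. Replace $W^{[y]}(t-s)$ by a finite combination of indicators of rectangles in $\{y>\eta\}$, with error at most $C(y\wedge\eta)$. The modified integrals converge in law to those for $(M,\Nt)$, jointly with $(X^{(n)},M_n,N_n)$. By Lemma \ref{apriori}(4) and \eqref{potter}, the mean square error in \eqref{twoint} is at most
\[
C\eta^2+C\int(y\wedge\eta)^2\nu_n(dy)\le C\eta^{(1-\alpha)/2}.
\]
The same bound holds for $(M,\Nt)$. Letting $n\to\infty$ and then $\eta\to0$ in \eqref{Xn} gives \eqref{integ}.
\end{proof}

\section{Regularity and singularity}\label{s:reg}

\begin{proposition}\label{regular}
In the regular case the following hold.
\begin{enumerate}
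\item[(1)] A continuous process $V\ge0$ is a weak solution of \eqref{spot} if and only if $X=\int_0^\cdot V(s)\,ds$ is a weak solution of \eqref{integ}.
\item[(2)] Equation \eqref{spot} has a weak solution.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The noises correspond through $M=\sigma\int\sqrt V\,dB$ and $N(ds,dy)=N_0(ds,dy,(0,V(s)])$. Given $(M,N)$, such a pair $(B,N_0)$ exists on an extended space by the representation theorems in \cite[Section II.7]{IW89}. On $(0,T]$ we have $w(t)\le Ct^{\alpha-1}$, and so $w^{[y]}(t)\le Ct^{\alpha-1}(y\wedge t)$. Hence
\[
\int_0^T\Big(\sigma^2w(t)^2+\int w^{[y]}(t)^2\,\Pi(dy)\Big)dt\le C\int_0^T(\sigma^2t^{2\alpha-2}+t^{\alpha-1})\,dt<\infty .
\]
After localization, the stochastic Fubini theorem shows that the right-hand side of \eqref{integ} is the integral of the right-hand side of \eqref{spot}. So \eqref{spot} implies \eqref{integ}, and \eqref{integ} implies \eqref{spot} for almost every $t$. Both sides of \eqref{spot} are continuous in probability, because translation is continuous in $L^2$. Hence \eqref{spot} then holds for every $t$.

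(2) We change the markets without changing \eqref{integ}. Replace $\phi$ by $\phi*\one_{[0,1]}$, which is directly Riemann integrable and has the same constant $c^\mm$. If $\alpha\le1/2$, so that $\sigma=0$, also replace $(\zeta_n^\mm,\lambda_n^\mm)$ by $(n^{-2},n^2\beta_n^\mm)$. In that case $\DD_n(0)$ decays polynomially. By Proposition \ref{explicit} the new markets satisfy \eqref{C1} and \eqref{C2}. By Proposition \ref{tight} their volatilities have a continuous accumulation point. It solves \eqref{spot} by Proposition \ref{ident} and (1).
\end{proof}

\begin{lemma}\label{L1}
If $\alpha>1/2$, then $\lim_{h\to0}\limsup_n\E|V^{(n)}(t)-h^{-1}\Delta_hX^{(n)}(t)|=0$ for every $t\ge0$.
\end{lemma}

\begin{proof}
We use the norm $\sup_{t\le T}\E|\cdot|$ and the bound $\E V^{(n)}\le C$. The limit order part of $\Xi_n(t)$ has variance at most $C\eps_n$. The part with kernel $\phi\one_{[0,A)}$ has variance at most $Cd_n\sup_{[0,A]}\phi$, and $d_n\to0$. The part with kernel $\phi^A$ has norm at most $C\bar\Phi^\mm(A)$. So $\Xi_n\to0$ in this norm.

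By Lemma \ref{kernel} and the proof of Proposition \ref{explicit}(1), $\E|\Delta_hZ_n(t)|^2\le C(d_n+h^{\alpha-1/2})$. Hence $\rho_n*Z_n\to0$ in this norm, as in \eqref{approxid}. The inequality in \eqref{stone} holds for this norm too, so $J_n-Z_n\to0$. Therefore $\limsup_n\sup_{s\le h}\E|\Delta_sV^{(n)}(t)|\to0$ as $h\to0$, which implies the claim.
\end{proof}

\begin{proposition}\label{singular}
Let $\alpha\le1/2$ and $\sigma>0$, and let $X$ be an accumulation point of $\{X^{(n)}\}_{n\ge1}$. Then almost surely $X'=0$ almost everywhere.
\end{proposition}

\begin{proof}
By Lebesgue's and Fubini's theorems, for almost every $t>0$ the derivative $\xi:=X'(t)$ exists and is finite almost surely. Fix such a $t$. It suffices to prove that $\xi=0$ almost surely. As a left derivative, $\xi$ is $\mathscr F_t$-measurable. Put
\[
\varsigma_h^2:=\int_0^hW(r)^2dr,\qquad Y_h:=\frac1{\varsigma_h}\int_t^{t+h}W(t+h-s)\,dM(s).
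\]
For small $h$ we have $\varsigma_h\ge ch^{\alpha+1/2}\ge ch$.

Consider \eqref{integ} at time $t+h$. The integral with respect to $\Nt$ over $(t,t+h]$ has variance at most
\[
Ch\,W(h)^2\int(y\wedge h)^2\,\Pi(dy)\le Ch^{2+\alpha}.
\]
The integrals over $(0,t]$ are $\mathscr F_t$-measurable, and $X(t+h)=X(t)+h\xi+o(h)$. So $Y_h$ is the sum of an $\mathscr F_t$-measurable variable and a term that vanishes in probability. Consequently
\begin{equation}\label{mod1}
\big|\E[e^{iY_h}\mid\mathscr F_t]\big|\to1\quad\text{in probability as }h\to0 .
\end{equation}

On the other hand, $Y_h$ is the terminal value of a continuous martingale on $[t,t+h]$. Its bracket is
\[
\frac{\sigma^2}{\varsigma_h^2}\int_0^h\big(X(t+h-r)-X(t)\big)\,d(W^2)(r)\to\sigma^2\xi\quad\text{almost surely}.
\]
Stop this martingale when its bracket reaches $\sigma^2\xi+1$. Call its terminal value $Y_h'$ and its bracket $Q_h$. Then $\PP(Y_h'\ne Y_h)\to0$ and $\E[\exp(iY_h'+Q_h/2)\mid\mathscr F_t]=1$. Conditional dominated convergence gives $\E[e^{iY_h}\mid\mathscr F_t]\to e^{-\sigma^2\xi/2}$ in probability. By \eqref{mod1}, $\xi=0$.
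\end{proof}

\section{Laplace functionals and weak uniqueness}\label{s:uni}

\subsection{The Volterra--Riccati equation}

Fix $T>0$. For a bounded Borel function $\psi$ on $[0,T]$ let
\[
\mathcal Q\psi(t):=\frac{\sigma^2}2\psi(t)^2+\int_0^\infty\big(e^{-\psi^{[y]}(t)}-1+\psi^{[y]}(t)\big)\Pi(dy).
\]
We have $|\psi^{[y]}|\le C\|\psi\|_T(y\wedge1)$. So, for functions bounded by one,
\begin{equation}\label{Q}
0\le\mathcal Q\psi\le C\|\psi\|_T^2,\qquad \|\mathcal Q\psi_1-\mathcal Q\psi_2\|_T\le C(\|\psi_1\|_T+\|\psi_2\|_T)\|\psi_1-\psi_2\|_T .
\end{equation}
If $\|g\|_T$ is small, Banach's fixed point theorem gives a unique solution of
\begin{equation}\label{riccati}
\psi=w*(g-\mathcal Q\psi),\qquad \|\psi\|_T\le2W(T)\|g\|_T .
\end{equation}

\begin{proposition}\label{unique}
Let $X$ be a weak solution of \eqref{integ}. If $\|g\|_T$ is small enough and $\psi$ solves \eqref{riccati}, then
\[
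\E\exp\Big\{-\int_0^Tg(T-t)\,X(dt)\Big\}=\exp\big\{-(g-\mathcal Q\psi)*I(T)\big\}.
\]
In particular, the law of $X$ is unique.
\end{proposition}

\begin{proof}
For bounded $\psi$ and $t\le T$ put
\begin{align*}
Y^\psi(t)&:=\int_0^t\psi(T-s)\,dM(s)+\int_0^t\!\!\int_0^\infty\psi^{[y]}(T-s)\,\Nt(ds,dy),\\
\mathcal E^\psi(t)&:=\exp\Big\{-Y^\psi(t)-\int_0^t\mathcal Q\psi(T-s)\,X(ds)\Big\}.
\end{align*}
By It\^o's formula $\mathcal E^\psi$ is a positive local martingale, hence a supermartingale. For bounded Borel $f$,
\begin{equation}\label{test}
\int_0^Tf(T-t)\,X(dt)=f*I(T)+Y^{w*f}(T).
\end{equation}
Indeed, for $f=\one_{[T-t,T]}$ this is \eqref{integ}. The general case follows from the monotone class theorem and dominated convergence for stochastic integrals.

We first take $f\equiv-\eta$ with $\eta>0$ small. Then $\E\,\mathcal E^{-\eta W}(T)\le1$ and \eqref{Q} give
\[
\E\exp\{(\eta-C\eta^2)X(T)\}\le\exp\Big\{\eta\int_0^TI(s)\,ds\Big\}.
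\]
So $X(T)$ has an exponential moment. For small $\psi$ we have $(\mathcal E^\psi)^2\le(\mathcal E^{4\psi})^{1/2}\exp\{C\|\psi\|_T^2X(T)\}$. By the Cauchy--Schwarz inequality, $\mathcal E^\psi(\tau)$ is bounded in $L^2$ over all stopping times $\tau\le T$. Hence $\E\,\mathcal E^\psi(T)=1$. The formula now follows from \eqref{test} with $f=g-\mathcal Q\psi$.

For step functions $g$ of either sign, the formula gives the moment generating function of $(X(t_1),\dots,X(t_d))$ near zero. This determines the law of $X$.
\end{proof}

\subsection{Proofs of Theorem \ref{weak} and Theorem \ref{main}(1)}

Theorem \ref{weak}(1) follows from Lemma \ref{Xtight} and Propositions \ref{ident} and \ref{unique}. The first sentence of (2) then follows from Proposition \ref{regular}. For fixed $h$ the process $h^{-1}\Delta_hX^{(n)}$ converges in law to $h^{-1}\Delta_hX_*$, which tends to $V_*$ as $h\to0$. So Lemma \ref{L1} gives the finite-dimensional convergence. The singularity in (3) is Proposition \ref{singular}. For $h=T/L$ with $L\in\mathbb N$,
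\[
\limsup_n\E\int_0^T(V^{(n)}(t)\wedge1)\,dt\le\E\sum_{j<L}\big(\Delta_hX_*(jh)\wedge h\big)=\E\int_0^T\Big(\frac{\Delta_hX_*(h\lfloor t/h\rfloor)}h\wedge1\Big)dt .
\]
The right-hand side vanishes as $L\to\infty$, because $X_*'=0$ almost everywhere.

Now assume \eqref{C1} and \eqref{C2}. We are in the regular case by Proposition \ref{explicit}(1), and $\{V^{(n)}\}_{n\ge1}$ is $C$-tight by Proposition \ref{tight}. The integral of any accumulation point has the law of $X_*$. So the accumulation point has the law of $V_*$. \qed

\section{Necessity}\label{s:nec}

We prove Theorem \ref{main}(2). Let $\beta_*^\mm>0$ and $v+a>0$, and let $\{V^{(n)}\}_{n\ge1}$ be tight in $\mathbf D$. The integral of any accumulation point has the law of $X_*$, so $X_*$ is absolutely continuous. It is not identically zero, because $I(t)>0$ for small $t>0$. By Theorem \ref{weak}(3) we are in the regular case. A c\`adl\`ag function is determined by its integral, so $V^{(n)}\to V_*$ in law. In particular $\{J_n\}_{n\ge1}$ is $C$-tight.

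Since $V_*$ is continuous and not identically zero, there are $0<t_0<t_1$ and $\ell>0$ with $\PP(\inf_{[t_0,t_1]}V_*>\ell)>0$. Given $T>t_1$, we can therefore choose $p>0$ and $K$ such that
\[
\Omega_n:=\Big\{\inf_{[t_0,t_1]}V^{(n)}>\ell,\ \tau_n^K>T\Big\}\quad\text{satisfies}\quad\PP(\Omega_n)\ge2p
\]
for large $n$. From now on constants may depend on these choices.

Consider the Poisson measure that drives the market orders. On $\Omega_n$ each of its atoms in the box $\mathcal B:=(t_0,t_1]\times(0,\ell]$ is a market order. Since $\lambda_n^\mm=\beta_n^\mm/\zeta_n^\mm$ is bounded below, $r_n\to\infty$. So $\mathcal B$ contains an atom with probability tending to one. An order at time $s$ forces $V^{(n)}(s+x/n)\ge d_n\phi(x)$. Choosing $x$ with $\phi(x)>0$, we see that $d_n$ is bounded.

\subsection{Necessity of \eqref{C1}}

Suppose that \eqref{C1} fails. Since $\DD_n(k)$ decreases in $k$, there is $\eta>0$ with $\limsup_n\DD_n(k)>\eta$ for all $k$. Fix $A\ge2$ with $\int_0^{A-1}\chi*\phi\ge1/2$. Let $k$ be so large that $h:=Ah_k<1\wedge\frac{t_1-t_0}2$. We consider only large $n$ with $\DD_n(k)>\eta$. The constants below do not depend on $k$.

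\medskip
{\it Step 1: A perturbation of the order flow.} For $i\ge k$ with $nh_i\ge1$ define
\[
f_i:=\sqrt{\frac{d_n}{\Theta(nh_i)}}\sum_{j\ge0:\ 2^j\le nh_i}\sqrt{2^{-j}\theta(2^j)}\;\one_{[0,A2^j/n]},\qquad f:=\delta\sum_i2^{i/2}f_i ,
\]
where $\delta>0$ is chosen below. Each $f_i$ is non-increasing on $\R_+$ and vanishes beyond $Ah_i$. Moreover
\begin{equation}\label{norm}
r_n\|f_i\|_{L^2}^2=\frac{A\beta_n^\mm}{\Theta(nh_i)}\sum_{j,j'}\sqrt{\theta(2^j)\theta(2^{j'})}\;2^{-|j-j'|/2}\le C .
\end{equation}
We have $r_nG_n(\cdot,\mm)=\beta_n^\mm(\chi*\phi)_{(n)}*U_n$. The choice of $A$ and Lemma \ref{apriori}(3) give
\[
r_n\int_0^{A2^j/n}G_n(s,\mm)\,ds\ge\frac{\beta_n^\mm}2\,U_n[0,2^j/n]\ge\frac c{\eps(2^j)}=c\sqrt{2^j\theta(2^j)} .
\]
Summing over $j$ and $i$, we find
\begin{equation}\label{shift}
s_n:=r_n\int_0^hG_n(s,\mm)f(s)\,ds\ge c\,\delta\,\DD_n(k).
\end{equation}

Next let $Ah_{m+1}<u\le Ah_m$ for some $m\ge k$. On $[u,\infty)$ the function $f$ equals $\bar f:=\delta\sum_{i\le m}2^{i/2}f_i$. By \eqref{norm}, $r_n\|\bar f\|_{L^2}^2\le C\delta^22^m$. By monotonicity, $\bar f(s+u)^2\le\|\bar f\|_{L^2}^2/u$ for $s\ge0$. The Cauchy--Schwarz inequality therefore gives
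\[
r_n\int_0^\infty f_i(s)f(s+u)\,ds\le C\delta\,2^{m/2}\big(1\wedge\sqrt{Ah_i/u}\big).
\]
For $i\ge m+2$ we have $Ah_i/u\le h_i/h_{m+1}\le h_i^{1/2}$. Summing over $i$ yields
\[
r_n\int_0^\infty f(s)f(s+u)\,ds\le C\delta^22^m\le C\delta^2\log_2(A/u).
\]
We fix $\delta$, independently of $n$ and $k$, so small that
\begin{equation}\label{cov}
\exp\Big\{Kr_n\int_0^\infty f(s)f(s+u)\,ds\Big\}\le\sqrt{A/u},\qquad 0<u\le h .
\end{equation}
For $u>h$ the left-hand side equals one.

\medskip
{\it Step 2: The perturbation barely changes the law.} For $t\in\mathcal T:=[\frac{t_0+t_1}2,t_1]$, define $\mathbf Q_t$ by multiplying the intensity of the Poisson measure that drives the market orders by $1+f(t-s)\one_{\{z\le K\}}$. Let $L_t:=d\mathbf Q_t/d\PP$. By the exponential formula for Poisson measures, $\E[L_tL_{t'}]$ is the left-hand side of \eqref{cov} with $u=|t-t'|$. Let $\mathbf Q$ be the average of $\mathbf Q_t$ over $t\in\mathcal T$. The variance of $d\mathbf Q/d\PP$ is at most $C\int_0^h\sqrt{A/u}\,du$. Hence
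\begin{equation}\label{tv}
|\mathbf Q(E)-\PP(E)|\le Ch^{1/4}\quad\text{for every event }E .
\end{equation}

\medskip
{\it Step 3: The perturbation creates a spike.} Under $\mathbf Q_t$ the compensator of the market orders in $N_n^K$ is multiplied by $1+f(t-s)$. Therefore
\[
Z_n^K(t)-Z_n^K(t-h)=R+r_n\int_{t-h}^tG_n(t-s,\mm)f(t-s)V^{(n)}(s)\one_{\{s\le\tau_n^K\}}\,ds,
\]
where $R$ is an integral with respect to the $\mathbf Q_t$-compensated measure. On $\Omega_n$ the last term is at least $\ell s_n$. By Lemma \ref{kernel},
\[
\E^{\mathbf Q_t}[R^2]\le C\big(d_n\Theta(nh)+h^{\alpha/2}+d_ns_n\big).
\]
We compare the three terms with $s_n^2$, using \eqref{shift}. First, $d_n\Theta(nh)\le Cd_n\Theta(nh_k)\le C2^{-k}s_n^2$. Second, $s_n\ge c\eta$. Third, $d_n/s_n\le C\sqrt{d_n/\log n}\to0$, by \eqref{last} and the boundedness of $d_n$.

Let $E_n$ be the event that $\Omega_n$ occurs and $|Z_n(t)-Z_n(t-h)|\le\ell s_n/2$ for all $t\in\mathcal T$. Chebyshev's inequality gives $\mathbf Q_t(E_n)\le C(2^{-k}+h^{\alpha/2})+o(1)$, uniformly in $t\in\mathcal T$. By \eqref{tv}, $\PP(E_n)\le p$ if first $k$ and then $n$ are large. So for every large $k$ there are infinitely many $n$ with
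\[
\PP\Big(\sup_{t\in\mathcal T}|Z_n(t)-Z_n(t-Ah_k)|>c\eta\Big)\ge p .
\]
But $Z_n=\chi_{(n)}*J_n$ and $J_n(0)=0$, so the modulus of continuity of $Z_n$ is at most that of $J_n$. This contradicts the $C$-tightness of $\{J_n\}_{n\ge1}$. Hence \eqref{C1} holds.

\subsection{Necessity of \eqref{C2}}

Fix $T_0>0$ and take $T:=t_1+T_0$ in the definition of $\Omega_n$. The mass of $k_n$ tends to one and concentrates at zero. Since $\{J_n\}_{n\ge1}$ is $C$-tight with $J_n(0)=0$,
\[
\|\Xi_n\|_T=\|J_n-k_n*J_n\|_T\to0\quad\text{in probability}.
\]
We now know that $d_n\log n\to0$. Take $N=N_n^K$ in Lemma \ref{near}(2) and \eqref{comp}. On $\Omega_n$ we get $\|P_n[\phi^A]\|_T\le2K\bar\Phi^\mm(A)$, up to a term that vanishes in probability.

Let $\psi:=\phi\one_{[A,nT_0]}$ and
\[
S:=d_n\sup_{t\ge0}\sum_{(s,z)}\psi(n(t-s)),
\]
where the sum runs over the atoms in $\mathcal B$. On $\Omega_n$ we have $S\le\|P_n[\phi^A]\|_T$. Given $\eta>0$, let $A$ satisfy $2K\bar\Phi^\mm(A)<\eta$. Then $\PP(S\le\eta)\ge p$ for large $n$. Since $\mathcal B$ contains an atom with probability tending to one, this forces $d_n\sup\psi\le\eta$.

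We now use a stopping argument of Hoffmann-J{\o}rgensen type. Add the atoms in time order, and stop when the supremum first exceeds $\eta$. This happens with probability at most $1-p$, and the supremum is then at most $2\eta$. Conditionally on the past, the contribution of the remaining atoms is stochastically dominated by $S$. Hence $\PP(S>2\eta+x)\le(1-p)\PP(S>x)$ for $x\ge0$, and so $\E S\le2\eta/p$.

Finally, $(0,T_0]\times(0,1]$ is covered by a fixed number of translates of $\mathcal B$. Thus $\limsup_n\E S_n(A,T_0)\le C\eta$ for all large $A$, with $C$ independent of $\eta$. This proves \eqref{C2} and completes the proof of Theorem \ref{main}. \qed

\end{document}
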